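\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Equations with sign-changing potentials]{Existence criteria and exact pointwise bounds for semilinear elliptic equations with sign-changing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the existence of positive solutions to $-Lu+\lambda Vu^q=f$, where $V$ may change sign, on an arbitrary weighted Riemannian manifold. For small $\lambda$ we find two-sided bounds that determine the error in the estimate of Grigor'yan and Verbitsky. For $q>1$ we obtain exact formulas for the extremal value of $\lambda$ and for the minimal solution. The same method characterizes the scalar curvature functions of a negative conformal class.
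\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$, and let $L=\sum\partial_{x_i}(a_{ij}\partial_{x_j})$ be an elliptic operator with smooth symmetric coefficients. This paper is about positive solutions of
\begin{equation}\label{eq0}
-Lu+\lambda Vu^q=f\quad\text{in }\Omega,
\end{equation}
where $q\neq0$, $\lambda\in\R$, $f\ge0$, and the potential $V$ may change sign. Write $G$ for the Green operator of $L$, and suppose that $h=Gf$ is positive and finite. Let $\phi$ solve $\phi'=\phi^q$, $\phi(0)=1$, and put
\[
w=\frac{G(h^qV)}{h}.
\]
Grigor'yan and Verbitsky \cite{GV} proved that, for $q>0$, all positive solutions satisfy
\begin{equation}\label{GV}
u\ge h\,\phi(-\lambda w),
\end{equation}
where $\phi$ is extended by zero if $q<1$. The opposite inequality holds if $q<0$ and $u$ vanishes at the boundary. For $q>1$ a solution can exist only if
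\begin{equation}\label{nec}
-(q-1)\lambda w<1 .
\end{equation}
These results allow any sign of $V$, but the existence theorems and two-sided bounds of \cite{GV} require a constant sign. For a general $V$ this leaves two questions: when does a solution exist, and how far is it from the right-hand side of \eqref{GV}? Our answers are as follows.

\begin{itemize}
\item[$(i)$] Let $q>1$ and $S=\frac1hG\big(h|\nabla w|^2+\frac12fw^2\big)$. Equation \eqref{eq0} has positive solutions for some $\lambda>0$ and for some $\lambda<0$ \emph{if and only if $w$ and $S$ are bounded}. In this case, for small $|\lambda|$, the minimal solution satisfies
\[
h\,\phi\big(-\lambda w+\tfrac q2\lambda^2S\big)\le u\le h\,\phi\big(-\lambda w+2q\lambda^2S\big).
\]
There are versions for every $q\ne0$. The function $w$ is understood as a solution of $-L(hw)=h^qV$, so that $V$ may be a distribution and no integrability of $|V|$ is needed.

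\item[$(ii)$] Let $q>1$, and denote by $G_W$ the Green operator of $-L+W$ in a subdomain of $\Omega$. The supremum $\lambda^*$ of those $\lambda\ge0$ for which \eqref{eq0} is solvable is given by
\begin{equation}\label{ex1}
\frac1{\lambda^*}=\sup\left[\frac{-(q-1)\,G_{qW}\big(V(G_Wf)^q\big)(x)}{G_{qW}f(x)}\right]_+ .
\end{equation}
For $0\le\lambda<\lambda^*$ the minimal solution is given by
\begin{equation}\label{ex2}
u(x)^{1-q}=\inf\frac{G_{qW}\big(f+(q-1)\lambda V(G_Wf)^q\big)(x)}{(G_Wf(x))^q}.
\end{equation}
The extrema are taken over subdomains and potentials $W$ with $-L+qW>0$, and in \eqref{ex1} also over $x$. The choice $W=0$ gives back \eqref{GV} and \eqref{nec}.

\item[$(iii)$] On a closed surface of negative Euler characteristic, a function $K\not\equiv0$ is the scalar curvature of a metric in a given conformal class if and only if $\int K\,dv_{g'}\le0$ for all metrics $g'$ of that class with $-4\Delta_{g'}-R_{g'}\ge0$. A similar characterization holds for negative conformal classes in every dimension.
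\end{itemize}

Statements $(i)$ and $(ii)$ are proved on arbitrary weighted manifolds, with no assumption on the geometry or on the boundary.

Let us describe the closest earlier work. In the case $q>1$, $V\le0$, Baras and Pierre \cite{BP} found an exact dual criterion for solvability. It depends on the convexity of $u\mapsto -Vu^q$, which fails when $V$ changes sign. Kalton and Verbitsky \cite{KV} and Brezis and Cabr\'e \cite{BC} showed that solvability for small $\lambda>0$ amounts to the boundedness of $w$. This line was continued in \cite{GV2}, \cite{GSV}, and recently in the volume growth criteria of \cite{GHHS}, \cite{QS}. All these criteria concern potentials of one sign.

In the case $q=1$, Maz'ya and Verbitsky \cite{MV} characterized form bounded potentials of variable sign by a condition on $|\nabla\Delta^{-1}V|^2$; see also \cite{JMV}. Statement $(i)$ is a nonlinear, pointwise counterpart of their theorem. Upper bounds matching \eqref{GV} for $q=1$, $V\le0$ and quasi-metric kernels are due to Frazier, Nazarov and Verbitsky \cite{FNV}.

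For $q>1$ and sign-changing $V$, branches of stable solutions of related problems were studied in \cite{O}, \cite{GL}. Minimax expressions for extremal parameters appear in \cite{I}. To our knowledge, no criterion in terms of linear problems was available in this case, even in a ball.

The problem in $(iii)$ goes back to Kazdan and Warner \cite{KW1}, \cite{KW2}. They reduced it to finding a supersolution and obtained a necessary condition analogous to \eqref{nec}. For $K\le0$ the answer is known (\cite{KW1}, \cite{R}, \cite{DM}). For sign-changing $K$ there are sufficient conditions (\cite{R}, \cite{AB}), and Chen and Li \cite{CL} proved existence at the end of the solvable range on surfaces.

We now explain the idea of the proofs. The substitution $u=h\phi(v)$, used in \cite{BC} and \cite{GV}, transforms \eqref{eq0} into
\[
-L(hv)+\lambda h^qV=qN(v),
\]
where $N(v)\ge0$ contains $|\nabla v|^2$ but not $V$. Discarding $N(v)$ gives \eqref{GV}. We keep this term and use the fact that it is \emph{convex}, whatever the sign of $V$. Averaging the solutions for two values of $\lambda$ of opposite signs eliminates $V$ and bounds the potential of $N(v)$, which gives the necessity in $(i)$. The sufficiency follows from a contraction argument resembling that of Tevzadze \cite{T} for quadratic backward stochastic equations. Replacing $N$ by its tangent planes gives the linear problems in $(ii)$ and $(iii)$, in the spirit of the Donsker--Varadhan formula \cite{DV}. The resulting linear conditions yield a differential inequality along the branch of stable solutions, and this inequality keeps the branch from ending too early.

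Section \ref{SecW} fixes the setting, and Section \ref{SecMain} contains the precise statements. After three lemmas in Section \ref{SecAux}, the theorems are proved in Sections \ref{Sec12}--\ref{Sec4}. Section \ref{SecEx} is devoted to examples, among them a new critical exponent $\frac{n-1}{n-2}$ for periodic potentials.

\section{Weighted manifolds and weak solutions}\label{SecW}

A weighted manifold is a Riemannian manifold $M$ with a measure $dm=\omega\,dm_0$, where $m_0$ is the Riemannian measure and $\omega>0$ is smooth. Its Laplace operator is $\LL u=\omega^{-1}\operatorname{div}(\omega\nabla u)$. The operator $L$ of the Introduction has this form, with $m$ equal to Lebesgue measure and $|\nabla u|^2=\sum a_{ij}\partial_{x_i}u\,\partial_{x_j}u$; see \cite[Section 2]{GV}.

In Theorems \ref{T1}--\ref{T3}, $\Omega\subseteq M$ is a connected open set whose minimal Green function $G(x,y)$ is finite. We write $G\mu=\int G(\cdot,y)\,d\mu(y)$ and $GF=G(F\,dm)$. Functions that agree a.e.\ are identified, and $u\simeq h$ means that $u/h$ lies between two positive constants.

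Let $s$ be superharmonic in $\Omega$, with $-\LL s=\mu\ge0$. If $s$ is locally bounded, then $s\in W^{1,2}_{loc}$. The Riesz decomposition theorem gives two further facts (cf.\ \cite[Section 4]{GV}).
\begin{itemize}
\item[(P1)] If $s\ge0$, then $s\ge G\mu$.
\item[(P2)] If $|s|\le C\,Gf$ for some $f\ge0$ with $Gf<\infty$, then $s=G\mu$. In particular, $s\ge0$.
\end{itemize}

Put
\[
\mathcal A=W^{1,2}_{loc}(\Omega)\cap L^\infty_{loc}(\Omega),\qquad
\mathcal D=W^{-1,2}_{loc}(\Omega)+L^1_{loc}(\Omega).
\]
Distributions in $\mathcal D$ act on compactly supported functions $\xi\in\mathcal A$. They can be multiplied by any $a\in\mathcal A$ according to the rule $\langle aT,\xi\rangle=\langle T,a\xi\rangle$. Bounded smooth approximation shows that multiplication by $a\ge0$ preserves inequalities in $\mathcal D$.

By a \emph{positive function} we mean $u>0$ with $u,1/u\in\mathcal A$. For such $u$ and for a real distribution $V\in W^{-1,2}_{loc}(\Omega)$, the product $Vu^q$ belongs to $\mathcal D$. Hence we can consider the equation
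\begin{equation}\label{eq}
-\LL u+\lambda Vu^q=f
\end{equation}
and the inequality
\begin{equation}\label{ineq}
q\,(-\LL u+\lambda Vu^q-f)\ge0 .
\end{equation}
The latter describes supersolutions if $q>0$ and subsolutions if $q<0$.

\section{Statements of the main results}\label{SecMain}

The function $\phi$ is given by
\[
\phi(s)=\big(1+(1-q)s\big)^{\frac1{1-q}}\quad(q\ne1),\qquad \phi(s)=e^s\quad(q=1).
\]
It maps the interval $I_q=\{s:1+(1-q)s>0\}$ increasingly onto $(0,\infty)$.

Fix $h\in C^2(\Omega)$ with $h>0$ and $f:=-\LL h\ge0$. By (P1), $Gf\le h$. For $v\in\mathcal A$ define
\[
S(v)=\frac1h\,G\Big(h|\nabla v|^2+\frac12fv^2\Big),\qquad
\|v\|=\|v\|_\infty+\|S(v)\|_\infty^{1/2},
\]
and let $X=\{v\in\mathcal A:\|v\|<\infty\}$.

\begin{theorem}\label{T1}
Let $q\in\R\setminus\{0\}$ and $V\in W^{-1,2}_{loc}(\Omega)$. The following are equivalent.

$(a)$ There is $w\in X$ such that $-\LL(hw)=h^qV$.

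$(b)$ For every real $\lambda$ close to $0$, equation \eqref{eq} has a solution $u\simeq h$.

$(c)$ There are $\lambda_-<0<\lambda_+$ such that \eqref{ineq} with $\lambda=\lambda_\pm$ has solutions $u_\pm\simeq h$.

Moreover, there are $c,C>0$, depending only on $q$, with the following property. If $(a)$ holds and $|\lambda|\,\|w\|\le c$, then \eqref{eq} has a solution
\begin{equation}\label{two}
u_\lambda=h\,\phi\big(-\lambda w+q\,\theta\,\lambda^2S(w)\big),
\end{equation}
where $\theta$ is a function with $|\theta-1|\le C|\lambda|\,\|w\|$.
\end{theorem}

If $h=Gf$, then $w$ in $(a)$ is unique by (P2). In this case, for $q>1$ and for $q<0$, no comparison of $u$ with $h$ has to be assumed. For $q<0$ we need a boundary condition:
\begin{equation}\label{bc}
\begin{gathered}
\text{there is $C_0\ge1$ such that, for every $\delta>0$,}\\
\text{$u\le C_0h+\delta$ outside a compact subset of $\Omega$.}
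\end{gathered}
\end{equation}
It holds if $u$ tends to $0$ at the boundary and at infinity, and also if $u\simeq h$.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $h=Gf$ and let $q>1$ or $q<0$. If $q<0$, consider only solutions satisfying \eqref{bc}.

$(i)$ Condition $(a)$ holds if and only if \eqref{ineq} has a positive solution for some $\lambda>0$ and for some $\lambda<0$.

$(ii)$ Let $(a)$ hold with $V\ne0$. Let $\Lambda_0$ be the supremum of those $\lambda\ge0$ for which \eqref{ineq} is solvable with both $\lambda$ and $-\lambda$. Then $c\le\Lambda_0\|w\|\le C$.

$(iii)$ If $(a)$ holds and $|\lambda|\,\|w\|\le c$, then $u_\lambda$ in \eqref{two} is the least positive solution of \eqref{ineq} for $q>1$, and the greatest one for $q<0$.

Here $c,C>0$ depend only on $q$.
\end{theorem}

\begin{remark}
If $q>1$ and $V\le0$, then $u=h$ solves \eqref{ineq} for all $\lambda<0$. By Lemma \ref{Len}, condition $(a)$ then reduces to $G(h^q|V|)\le Ch$, which is the criterion of \cite{KV}, \cite{BC}. For sign-changing $V$ the boundedness of $S(w)$ is an additional restriction; see Examples 2 and 3.
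\end{remark}

We turn to the exact results. Let $q>1$, let $V$ and $f\ge0$ be locally H\"older continuous, and let $0<h=Gf<\infty$. A \emph{trial pair} $(D,W)$ consists of
\begin{itemize}
\item a connected open set $D\Subset\Omega$ with smooth boundary, in which $f\not\equiv0$;
\item a H\"older continuous function $W$ on $\overline D$ such that the first Dirichlet eigenvalue of $-\LL+qW$ in $D$ is positive.
\end{itemize}
The operator $-\LL+W$ is a convex combination of $-\LL$ and $-\LL+qW$, so its first eigenvalue is positive too. Denote the two Dirichlet Green operators by $G^D_W$ and $G^D_{qW}$, and set
\[
k=G^D_Wf,\qquad A=G^D_{qW}f,\qquad B=(q-1)\,G^D_{qW}(Vk^q).
\]
The functions $k$ and $A$ are positive in $D$. Let $\lambda^*\in[0,\infty]$ be the supremum of those $\lambda\ge0$ for which \eqref{ineq} has a positive $C^2$ solution.

\begin{theorem}\label{T3}
Under these assumptions the following statements hold.

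$(i)$ Every positive $C^2$ solution of \eqref{ineq} satisfies, for every trial pair,
\begin{equation}\label{low}
u^{1-q}\le k^{-q}(A+\lambda B)\quad\text{in }D.
\end{equation}

$(ii)$ We have $1/\lambda^*=\sup\,(-B(x)/A(x))_+$, where the supremum is over all trial pairs and all $x\in D$.

$(iii)$ If $0\le\lambda<\lambda^*$, then \eqref{eq} has a positive $C^2$ solution $u$ that lies below every positive $C^2$ solution of \eqref{ineq}. It satisfies $u\le(1-\lambda/\lambda^*)^{-\frac1{q-1}}h$ and
\begin{equation}\label{exact}
u(x)^{1-q}=\inf\frac{A(x)+\lambda B(x)}{k(x)^q},
\end{equation}
where the infimum is over all trial pairs with $x\in D$.
\end{theorem}

\begin{remark}
Since $B$ is linear in $V$, the quantity $1/\lambda^*$ is a convex function of $V$, and $u^{1-q}$ is a concave function of $V$. We make no claim about existence at $\lambda=\lambda^*$, and we prove the exact formulas only for $q>1$.
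\end{remark}

Finally, let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$ with scalar curvature $R_g<0$. Such a metric exists in every conformal class of negative Yamabe invariant, and in every conformal class on a surface with $\chi(M)<0$. Call a metric $g'$ in the conformal class $[g]$ a \emph{test metric} if the operator
\[
P_{g'}=-(n-1)(n+2)\Delta_{g'}-R_{g'}
\]
is nonnegative. For $K\in C^\infty(M)$ consider the condition
\begin{equation}\label{test}
\int_MK\,dv_{g'}\le0\quad\text{for every test metric }g'.
\end{equation}

\begin{theorem}\label{T4}
$(i)$ Condition \eqref{test} holds if and only if, for every $t>0$, the function $K-t$ is the scalar curvature of a metric in $[g]$. It suffices to check \eqref{test} for those $g'$ for which the first eigenvalue of $P_{g'}$ is zero.

$(ii)$ If $n=2$, then $K$ is the scalar curvature of a metric in $[g]$ if and only if $K\not\equiv0$ and \eqref{test} holds.

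$(iii)$ If $n\ge3$, then $K$ is the scalar curvature of a metric in $[g]$ if and only if \eqref{test} holds and
\begin{equation}\label{Y}
Q(\xi):=\int_M\Big(\frac{4(n-1)}{n-2}|\nabla\xi|^2+R_g\xi^2\Big)dv_g>0
\end{equation}
for every nonzero $\xi\in W^{1,2}(M)$ that vanishes a.e.\ on $\{K\ne0\}$.
\end{theorem}

For $K\le0$ condition \eqref{test} is automatic, and $(iii)$ reduces to the known criterion of \cite{R}, \cite{DM}.

\begin{remark}
On a surface, \eqref{test} can be written without eigenvalues. If $g'=\psi g$, then $\psi R_{g'}=R_g-\Delta_g\log\psi$. Hence $P_{g'}e^{\varphi}=0$ means that $\log\psi=4\varphi+\Phi$, where
\[
\Delta_g\Phi=4|\nabla\varphi|^2+R_g .
\]
By the Gauss--Bonnet theorem, this equation for $\Phi$ is solvable exactly when $\int|\nabla\varphi|^2dv_g=\pi|\chi(M)|$. Thus $K\not\equiv0$ is a curvature function of $[g]$ if and only if
\[
\int_MKe^{4\varphi+\Phi}dv_g\le0\quad\text{for all smooth $\varphi$ with }\int_M|\nabla\varphi|^2dv_g=\pi|\chi(M)| .
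\]
\end{remark}

\section{Some auxiliary material}\label{SecAux}

Here $h$ and $f$ are as in Theorem \ref{T1}.

\begin{lemma}\label{Lchain}
Let $\psi$ be smooth on an open interval $I$. Let $v\in\mathcal A$ take its values locally in compact subsets of $I$. Then, in $\mathcal D$,
\begin{equation}\label{chain}
-\LL(h\psi(v))=-\psi'(v)\LL(hv)-\psi''(v)h|\nabla v|^2+\big(\psi(v)-v\psi'(v)\big)f .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $v$ this follows from the product and chain rules; it is \cite[Lemma 4.1]{GV}. In general, fix $\xi\in C_0^\infty(\Omega)$. Near the support of $\xi$, approximate $v$ in $W^{1,2}$ and a.e.\ by smooth functions with values in a fixed compact subset of $I$. After pairing with $\xi$, every term of \eqref{chain} passes to the limit.
\end{proof}

Define
\[
\Theta(s)=\int_0^s\Big(1-\frac1{\phi(t)}\Big)dt,\qquad
N(v)=\frac{h|\nabla v|^2}{1+(1-q)v}+\Theta(v)f .
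\]

\begin{lemma}\label{Lsub}
Let $u$ be a positive function and $v=\phi^{-1}(u/h)$. Then \eqref{ineq} is equivalent to
\begin{equation}\label{vineq}
\frac1q\big(-\LL(hv)+\lambda h^qV\big)\ge N(v),
\end{equation}
and \eqref{eq} is equivalent to equality in \eqref{vineq}. The expression $N(v)$ is a nonnegative convex function of the pair $(v,\nabla v)$.
\end{lemma}

\begin{proof}
We have $\phi''/\phi'=q\phi^{q-1}=q/(1+(1-q)s)$. The function $s-(\phi-1)/\phi'$ vanishes at $0$ and has derivative $q(1-1/\phi)$, so it equals $q\Theta$. Since $u^q=h^q\phi'(v)$, Lemma \ref{Lchain} gives
\[
-\LL u+\lambda Vu^q-f=\phi'(v)\big[-\LL(hv)+\lambda h^qV-qN(v)\big].
\]
Both $\phi'(v)$ and its reciprocal are positive elements of $\mathcal A$, which proves the equivalences. The function $(t,\zeta)\mapsto|\zeta|^2/t$ is convex for $t>0$. Also $\Theta''>0$ and $\Theta(0)=\Theta'(0)=0$. This proves the last claim.
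\end{proof}

At each point, $S(\cdot)^{1/2}$ is a seminorm. Since $G$ is bounded below on compact sets, convergence in $X$ implies convergence in $W^{1,2}_{loc}$. By Fatou's lemma, $X$ is therefore a Banach space.

\begin{lemma}\label{Len}
Let $\mu\ge0$ be a measure such that $p=G\mu/h\le a$ for a constant $a$. Then
\[
S(p)\le ap,\qquad\|p\|\le2a .
\]
Consequently, if $F\in L^1_{loc}$ and $G|F|\le ah$, then $\|GF/h\|\le4a$.
\end{lemma}

\begin{proof}
The function $hp$ is superharmonic and locally bounded, so $p\in\mathcal A$. Apply \eqref{chain} with $\psi(s)=as-s^2/2$. As $\psi'(p)\ge0$, we obtain
\[
-\LL(h\psi(p))\ge h|\nabla p|^2+\tfrac12fp^2 .
\]
Since $0\le\psi(p)\le ap$, (P1) yields $S(p)\le ap$. The last claim follows by applying this to $F_+$ and $F_-$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{Sec12}

In this section $C$, and the constants implied by $O(\cdot)$, depend only on $q$.

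\begin{proof}[Proof of Theorem \ref{T1}]
The implication $(b)\Rightarrow(c)$ is trivial.

\emph{Proof of $(c)\Rightarrow(a)$.} Put $v_\pm=\phi^{-1}(u_\pm/h)$. We shall use only that $|v_\pm|\le b$ for some constant $b$. By Lemma \ref{Lsub},
\[
\mu_\pm:=\frac1q\big(-\LL(hv_\pm)+\lambda_\pm h^qV\big)\ge N(v_\pm)\ge0,
\]
so that $\mu_\pm$ are nonnegative measures. Choose $\tau_\pm>0$ with
\begin{equation}\label{tau}
\tau_++\tau_-=1,\qquad\tau_+\lambda_++\tau_-\lambda_-=0,
\end{equation}
and put $\bar v=\tau_+v_++\tau_-v_-$. The function $s=h(\bar v/q+b/|q|)$ satisfies
\[
0\le s\le\frac{2b}{|q|}h,\qquad -\LL s\ge\tau_+\mu_++\tau_-\mu_- .
\]
By (P1), $p_\pm:=G\mu_\pm/h\le2b/(|q|\tau_\pm)$. Hence $p_\pm\in X$ by Lemma \ref{Len}. From $\mu_\pm\ge N(v_\pm)$ we get
\[
G(h|\nabla v_\pm|^2)\le(1+|1-q|\,b)\,hp_\pm .
\]
Together with $Gf\le h$, this shows that $v_\pm\in X$. Therefore
\begin{equation}\label{wdef}
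w=\frac{qp_+-v_+}{\lambda_+}
\end{equation}
belongs to $X$, and $-\LL(hw)=h^qV$ by the definition of $\mu_+$.

\emph{Proof of $(a)\Rightarrow(b)$.} Put $\varepsilon=2|\lambda|\,\|w\|$, and assume that $\varepsilon$ is small in terms of $q$. On the ball $\{\|v\|\le\varepsilon\}$ of $X$ define
\[
Tv=-\lambda w+q\,\frac{GN(v)}h .
\]
For $v_1,v_2$ in this ball and $d=v_1-v_2$, we have
\[
|N(v_1)-N(v_2)|\le C\big(h|\nabla v_1|^2|d|+h(|\nabla v_1|+|\nabla v_2|)|\nabla d|+\varepsilon f|d|\big).
\]
The Cauchy--Schwarz inequality gives $G|N(v_1)-N(v_2)|\le C\varepsilon\|d\|h$. By Lemma \ref{Len},
\[
\|Tv_1-Tv_2\|\le C\varepsilon\|v_1-v_2\| .
\]
Since $\|T0\|=\varepsilon/2$, the map $T$ is a contraction of the ball into itself when $C\varepsilon\le\frac12$. Its fixed point $v$ satisfies \eqref{vineq} with equality. Hence $u_\lambda=h\phi(v)$ solves \eqref{eq}, and $u_\lambda\simeq h$.

\emph{Proof of \eqref{two}.} Write $v=-\lambda w+qp$, where $p=GN(v)/h$. As $\Theta(s)=\frac12s^2(1+O(s))$ near $0$, we have pointwise
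\[
p=(1+O(\varepsilon))\,S(v)\le C\varepsilon^2 .
\]
Lemma \ref{Len} now gives $S(qp)\le C\varepsilon^2p$. By the triangle inequality for $S^{1/2}$,
\[
|\lambda|\,S(w)^{1/2}=S(v)^{1/2}+O(\varepsilon)\,p^{1/2}=(1+O(\varepsilon))\,p^{1/2}.
\]
Thus $p=(1+O(\varepsilon))\lambda^2S(w)$, which is \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
$(i)$ Only the ``if'' part needs a proof. Let $u_\pm$ be positive solutions of \eqref{ineq} with $\lambda_-<0<\lambda_+$. Define $v_\pm$, $\tau_\pm$ and $\bar v$ as above. By \eqref{tau} and the convexity of $N$,
\[
-\frac1q\LL(h\bar v)\ge\tau_+N(v_+)+\tau_-N(v_-)\ge N(\bar v).
\]
Apply Lemma \ref{Lsub} with $\lambda=0$. It shows that $U=h\phi(\bar v)$ satisfies
\[
q(-\LL U-f)\ge0 .
\]

If $q>1$, then (P1) gives $U\ge Gf=h$.

If $q<0$, then $U\le\max(u_+,u_-)$, so $U$ satisfies \eqref{bc}. The function $U-C_0h$ is subharmonic. Testing with the compactly supported functions $(U-C_0h-\delta)_+$, we find $U\le C_0h$. Then (P2), applied to $h-U$, gives $U\le h$.

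In both cases $U^{1-q}\le h^{1-q}$, that is,
\[
\tau_+\big(1+(1-q)v_+\big)+\tau_-\big(1+(1-q)v_-\big)\le1 .
\]
Both summands are positive, so $v_+$ and $v_-$ are bounded. This is all that the proof of $(c)\Rightarrow(a)$ required.

$(ii)$ The lower bound is contained in Theorem \ref{T1}. If $\lambda_\pm=\pm\lambda$, then $\tau_\pm=\frac12$ and $|v_\pm|\le1/|q-1|$. All the bounds leading to \eqref{wdef} then depend only on $q$, and so $\lambda\|w\|\le C$.

$(iii)$ For $\lambda=0$ the claim follows from the argument used above for $U$. Let $\lambda\ne0$. Write $u_\lambda=h\phi(v)$ with $\|v\|\le\varepsilon$, and let $h\phi(\tilde v)$ be another solution of \eqref{ineq}. The proof of $(i)$, applied to this solution and to $u_{-\lambda}$, shows that $\tilde v\in X$. We have to prove that $d=(\tilde v-v)/q$ is nonnegative.

A convex function lies above its tangent plane. Hence
\[
-\LL(hd)\ge N(\tilde v)-N(v)\ge-C\big(h|\nabla v||\nabla d|+h|\nabla v|^2|d|+\varepsilon f|d|\big).
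\]
Multiply by $\min(hd_-/\delta,1)$ and let $\delta\to0$. This gives Kato's inequality
\[
-\LL(hd_-)\le F:=C\big(h|\nabla v||\nabla d_-|+h|\nabla v|^2d_-+\varepsilon fd_-\big).
\]
By the Cauchy--Schwarz inequality, $GF\le C\varepsilon\|d_-\|h$. By (P2), the superharmonic function $GF-hd_-$ is the potential of a nonnegative measure, and it does not exceed $GF$. Applying Lemma \ref{Len} to $GF$ and to $GF-hd_-$, we obtain $\|d_-\|\le C\varepsilon\|d_-\|$. Hence $d_-=0$ if $\varepsilon$ is small.
\end{proof}

\begin{remark}
One sign of $\lambda$ is enough when \eqref{GV} already gives $u\ge ch$. Let $q>1$, $h=Gf$, let $V$ be continuous with $G(h^q|V|)<\infty$, and let $w=G(h^qV)/h$ be bounded above. Suppose that \eqref{ineq} has a positive $C^2$ solution $h\phi(v)$ for one $\lambda>0$. By \cite[Theorem 3.1]{GV}, we have $-\lambda w\le v<\frac1{q-1}$, so $v$ and $w$ are bounded. The function $p=(v+\lambda w)/q$ satisfies $-\LL(hp)\ge N(v)$. By (P2) and Lemma \ref{Len}, $p\in X$ and $v\in X$. Therefore $w\in X$.
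\end{remark}

\section{Proof of Theorem \ref{T3}}\label{Sec3}

\emph{Step 1. The lower bound.} Let $(D,W)$ be a trial pair, and let $u$ be a positive $C^2$ solution of \eqref{ineq} in a neighborhood of $\overline D$. Put $t=k/u$ and $y=k^qu^{1-q}$. Then $y\in C^2(D)\cap C(\overline D)$, $y=0$ on $\partial D$, and
\[
\LL y=qt^{q-1}\LL k-(q-1)t^q\LL u+q(q-1)y|\nabla\log t|^2 .
\]
Substituting $\LL k=Wk-f$ and $\LL u\le\lambda Vu^q-f$, we get
\[
(-\LL+qW)y\le\big(qt^{q-1}-(q-1)t^q\big)f+(q-1)\lambda Vk^q .
\]
By Young's inequality, the coefficient of $f$ is at most $1$. The operator $-\LL+qW$ satisfies the maximum principle in $D$, because its first eigenvalue is positive. Hence $y\le A+\lambda B$, which proves $(i)$. In particular, $A+\lambda B>0$, and so
\begin{equation}\label{half}
1/\lambda^*\ge\sup\,(-B/A)_+ .
\end{equation}

\emph{Step 2. Continuation in a subdomain.} Suppose that $0<\Lambda<\infty$ and
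\begin{equation}\label{hyp}
A+\Lambda B\ge0\quad\text{for all trial pairs.}
\end{equation}
Fix $D$ as in the definition of a trial pair. Consider in $C(\overline D)$ the equation
\[
u=G^D_0(f-\lambda Vu_+^q).
\]
Its solutions are classical by elliptic regularity. Call a solution \emph{stable} if $(D,W)$ is a trial pair for $W=\lambda Vu_+^{q-1}$. A stable solution satisfies $(-\LL+W)u=f$, so that $u=k>0$.

The linearization at a stable solution is the invertible operator $-\LL+qW$, and stability is an open condition. By the implicit function theorem, there is a maximal $C^1$ branch of stable solutions $u=u(\lambda)$, $0\le\lambda<\lambda_D$, starting from $u(0)=G^D_0f\le h$. We claim that $\lambda_D\ge\Lambda$.

Let a dot denote $d/d\lambda$. Along the branch,
\[
(-\LL+qW)u=f+(q-1)\lambda Vu^q,\qquad(-\LL+qW)\dot u=-Vu^q .
\]
In terms of the trial pair $(D,W)$, these identities read
\begin{equation}\label{branch}
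u=A+\lambda B,\qquad(q-1)\dot u=-B .
\end{equation}
For $\lambda<\min(\lambda_D,\Lambda)$, hypothesis \eqref{hyp} therefore gives $-B\le u/(\Lambda-\lambda)$. Consequently,
\begin{equation}\label{ode}
(q-1)\dot u\le\frac{u}{\Lambda-\lambda},\qquad A\le\frac{\Lambda u}{\Lambda-\lambda}.
\end{equation}
Integrating the first inequality, we obtain
\begin{equation}\label{up}
u(\lambda)\le(1-\lambda/\Lambda)^{-\frac1{q-1}}h .
\end{equation}

Assume that $\lambda_D<\Lambda$. By \eqref{ode} and \eqref{up}, the functions $u$, $W$ and $A$ are uniformly bounded along the branch. Let $\nu>0$ be the first eigenvalue of $-\LL+qW$, and let $e>0$ be the eigenfunction with $\max e=1$. Since $W$ is bounded, $\nu$ is bounded above and $e$ is bounded in $C^1(\overline D)$. Thus the maximum point of $e$ stays away from $\partial D$, and Harnack's inequality gives $\int_Dfe\,dm\ge c_1>0$. It follows that
\[
c_1\le\int_Dfe\,dm=\nu\int_DAe\,dm\le C_1\nu,
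\]
with $c_1,C_1$ independent of $\lambda$. So $\nu$ stays away from zero.

Hence $\dot u=-G^D_{qW}(Vu^q)$ is bounded in $L^2(D)$, and then in $C(\overline D)$ by elliptic estimates. As $\lambda\to\lambda_D$, the branch converges to a stable solution, through which it can be continued. This contradiction proves the claim.

\emph{Step 3. Exhaustion.} Assume \eqref{hyp} and fix $0\le\lambda<\Lambda$. Let $\Omega_j\Subset\Omega_{j+1}$ be connected open sets with smooth boundaries that exhaust $\Omega$, with $f\not\equiv0$ in $\Omega_1$. Let $u_j$ be the stable solution in $\Omega_j$ given by Step 2. For the trial pair $(\Omega_j,\lambda Vu_j^{q-1})$, identity \eqref{branch} gives
\begin{equation}\label{att}
k^{-q}(A+\lambda B)=u_j^{1-q}.
\end{equation}
By Step 1, every positive $C^2$ solution of \eqref{ineq} in a neighborhood of $\overline{\Omega_j}$ lies above $u_j$. In particular, $u_j\le u_{j+1}$.

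By \eqref{up} and interior estimates, $u=\lim u_j$ is a positive $C^2$ solution of \eqref{eq} in $\Omega$. It lies below all positive $C^2$ solutions of \eqref{ineq}. Formula \eqref{exact} follows from \eqref{low} and \eqref{att}.

We have shown that \eqref{hyp} implies $\lambda^*\ge\Lambda$. Together with \eqref{half}, this proves $(ii)$. Now \eqref{hyp} holds for every finite positive $\Lambda\le\lambda^*$. Letting $\Lambda\uparrow\lambda^*$ in \eqref{up} completes the proof of $(iii)$. \qed

\section{Proof of Theorem \ref{T4}}\label{Sec4}

For $\tilde g\in[g]$ put $J_{\tilde g}=-(n-1)\Delta_{\tilde g}-R_{\tilde g}$. For a smooth function $z>0$, the transformation law of scalar curvature can be written as
\begin{equation}\label{conf}
R_{z^{-2}\tilde g}=-J_{\tilde g}(z^2)-(n-1)(n+2)|\nabla z|^2_{\tilde g}.
\end{equation}

\emph{Step 1. Test metrics and necessity.} Integrating \eqref{conf} with $\tilde g=g'$, we obtain
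\[
\int_MR_{z^{-2}g'}\,dv_{g'}=-\int_Mz\,P_{g'}z\,dv_{g'} .
\]
The first eigenfunction of $P_{g'}$ is positive. Therefore
\begin{equation}\label{polar}
g'\text{ is a test metric}\iff\int_MR_{\hat g}\,dv_{g'}\le0\ \text{ for all }\hat g\in[g].
\end{equation}
This proves that \eqref{test} is necessary in $(i)$--$(iii)$. Moreover, $P_g>0$, so $g$ is a test metric and $\int R_{\hat g}\,dv_g<0$ for all $\hat g\in[g]$. In particular, $R_{\hat g}\not\equiv0$.

For $n\ge3$ put $a=\frac{4(n-1)}{n-2}$ and $q=\frac{n+2}{n-2}$. The metric $U^{4/(n-2)}g$ has scalar curvature $K$ if and only if
\begin{equation}\label{yam}
-a\Delta_gU+R_gU=KU^q .
\end{equation}
Let this hold, and let $\xi\ne0$ vanish a.e.\ on $\{K\ne0\}$. Then $Q(\xi)=a\int U^2|\nabla(\xi/U)|^2dv_g$. As $K\not\equiv0$, the function $\xi/U$ is not constant. So \eqref{Y} is necessary.

Next we prove the last claim of $(i)$. Note that every smooth positive volume form equals $dv_{g'}$ for a unique $g'\in[g]$. Suppose that $\int K\,dv_{g'}>0$ for a test metric $g'$, and take a point where $K>0$. By \eqref{conf}, some $\hat g\in[g]$ has positive curvature at this point. Let $\rho\ge0$, $\rho\not\equiv0$, be smooth and supported where both $K$ and $R_{\hat g}$ are positive. By \eqref{polar}, the metric with volume form $(1+s\rho)\,dv_{g'}$ is not a test metric for large $s$. Hence for some $s\ge0$ the first eigenvalue of its operator $P$ is zero, while the integral of $K$ is still positive.

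\emph{Step 2. A pointwise consequence of \eqref{test}.} Assume \eqref{test} from now on. Let $\tilde g\in[g]$ be such that $J=J_{\tilde g}$ has a positive first eigenvalue. For a smooth $\rho>0$ put $\eta=J^{-1}\rho>0$. By \eqref{conf},
\[
\int_MR_{z^{-2}\tilde g}\,\eta\,dv_{\tilde g}\le-\int_Mz^2\rho\,dv_{\tilde g}\le0\quad\text{for all }z>0.
\]
By \eqref{polar}, $\eta\,dv_{\tilde g}$ is the volume form of a test metric. Hence
\[
\int_M\rho\,J^{-1}K\,dv_{\tilde g}=\int_MK\eta\,dv_{\tilde g}\le0 .
\]
Since $\rho$ is arbitrary, we conclude that
\begin{equation}\label{JK}
J^{-1}K\le0 .
\end{equation}

\emph{Step 3. Continuation.} Fix $T>\max(0,\max K)$. Both $K-T$ and $R_g$ are negative, so constants serve as sub- and supersolutions for the curvature equation. This gives a metric $g_T=e^{2u_T}g$ with curvature $K-T$. Clearly $J_{g_T}>0$.

By \eqref{conf}, the derivative of $\xi\mapsto R_{e^{2\xi}\tilde g}$ at $\xi=0$ is $2J_{\tilde g}$. As $t$ decreases from $T$, the implicit function theorem gives a branch $g_t=e^{2u_t}g$ with $R_{g_t}=K-t$ and $J_t:=J_{g_t}>0$. Along it,
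\[
2J_t\dot u_t=-1,\qquad J_t1=t-K .
\]
By \eqref{JK}, we have $tJ_t^{-1}1=1+J_t^{-1}K\le1$. Pairing this inequality with the first eigenfunction of $J_t$ shows that the first eigenvalue is at least $t$. For $t>0$ we also get $0<-2\dot u_t\le1/t$, whence
\[
u_T\le u_t\le u_T+\tfrac12\log(T/t).
\]
By elliptic estimates, the branch extends to all $t\in(0,T]$. This proves $(i)$.

\emph{Step 4. The limit $t\to0$.} The functions $u=u_t$ increase as $t\downarrow0$. It remains to bound them from above, since they then converge to a smooth solution. We use the test functions of Crandall and Rabinowitz \cite{CR}. All integrals below are taken with respect to $dv_g$, and $C$ is independent of $t$.

The curvature equation and the inequality $J_t\ge0$ read
\begin{gather*}
(K-t)e^{2u}=R_g-2(n-1)\Delta_gu-(n-1)(n-2)|\nabla u|^2,\\
\int(K-t)\,\xi^2e^{nu}\le(n-1)\int|\nabla\xi|^2e^{(n-2)u}.
\end{gather*}
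Take $\xi=e^{\beta u}$. Multiply the equation by $e^{\gamma u}$, where $\gamma=2\beta+n-2$, and integrate. Eliminating $K-t$, we find
\begin{equation}\label{CR}
(n-1)(n-2+4\beta-\beta^2)\int|\nabla u|^2e^{\gamma u}+\int R_ge^{\gamma u}\le0 .
\end{equation}

Let $n=2$ and $K\not\equiv0$. Since $\int K\le0$, we have $K\le-c<0$ in some ball. There $2\Delta_gu\ge ce^{2u}-C$, so the Keller--Osserman estimate bounds $u$ from above in a smaller ball $B_0$. By \eqref{CR}, for $0<\beta<4$ the function $F=e^{\beta u}$ satisfies
\[
\|\nabla F\|_2^2\le\frac{\beta}{4-\beta}\max|R_g|\,\|F\|_2^2 .
\]
Combine this with the Poincar\'e inequality $\|F\|_2\le C(\|\nabla F\|_2+\|F\|_{L^2(B_0)})$ and choose $\beta$ small. Then $F$ is bounded in $W^{1,2}(M)$, so $e^{2u}$ is bounded in every $L^p$, $p<\infty$. The equation now gives a uniform bound for $u$. This proves $(ii)$.

Let $n\ge3$ and assume \eqref{Y}. The function $U_t=e^{(n-2)u_t/2}$ solves \eqref{yam} with $K-t$ in place of $K$. Inequality \eqref{CR} with $\beta=0$ says that $Q(U_t)\le0$.

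Suppose that $\|U_t\|_2\to\infty$. Along a sequence, $\xi_t=U_t/\|U_t\|_2$ converges weakly in $W^{1,2}$, strongly in $L^2$ and a.e.\ to some $\xi\ne0$ with $Q(\xi)\le0$. Let $\zeta\ge0$ be smooth and supported in a closed ball on which $K$ has no zeros. Testing the equation with $\zeta$ gives $\int U_t^q\zeta\le C\|U_t\|_2$ for small $t$. Hence $\int\xi_t^q\zeta\to0$. So $\xi=0$ a.e.\ on $\{K\ne0\}$, which contradicts \eqref{Y}.

Thus $U_t$ is bounded in $L^2$. Inequality \eqref{CR} with $\beta=2$ gives $\|\nabla F\|_2\le C\|F\|_2$ for $F=U_t^q$. By the Sobolev inequality and interpolation with the bound in $L^{2/q}$, the function $F$ is bounded in $L^{2n/(n-2)}$. Therefore $(K-t)U_t^{q-1}$ is bounded in $L^{nq/2}$. As $nq/2>n/2$, Moser's iteration gives a uniform bound for $U_t$. This proves $(iii)$. \qed

\section{Examples}\label{SecEx}

\noindent\textbf{Example 1.} This example shows how the potential $W$ improves the constant in \eqref{nec}. In the setting of Theorem \ref{T3}, let $V=-fh^{-q}$, so that $w=-1$. Condition \eqref{nec} gives $\lambda^*\le\frac1{q-1}$.

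Take $W=-\tau f/h$ with $0<\tau<1/q$. As $D\uparrow\Omega$, the Neumann series give
\[
k\uparrow\frac h{1-\tau},\qquad A\uparrow\frac h{1-q\tau},\qquad-\frac BA\to\frac{q-1}{(1-\tau)^q}.
\]
Letting $\tau\to1/q$, we obtain $\lambda^*\le(1-\frac1q)^q\frac1{q-1}$. This is the exact value, since $u=\frac q{q-1}h$ solves \eqref{eq} for this $\lambda$. It coincides with the constant in the sufficient condition of \cite{KV}, \cite{BC}.

\medskip\noindent\textbf{Example 2.} Let $n\ge3$, $q>1$, and let $V\not\equiv0$ be a smooth $\mathbb Z^n$-periodic function with mean zero. We claim that
\begin{equation}\label{per}
-\Delta u+Vu^q\ge0\quad\text{in }\R^n
\end{equation}
\emph{has a positive $C^2$ solution if and only if $q>\frac{n-1}{n-2}$.} For $V\equiv-1$ the critical exponent is the classical $\frac n{n-2}$.

Fix a radial $f\in C_0^\infty$ with $f\ge0$, $f\not\equiv0$, and put $\langle x\rangle=1+|x|$. Then $h=Gf$ equals $c|x|^{2-n}$ for large $|x|$. We first compute $w$. For a smooth periodic $\chi$ with mean zero, let $\tilde\chi$ be the periodic solution with mean zero of $-\Delta\tilde\chi=\chi$. For any smooth $a$,
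\[
-\Delta(a\tilde\chi)=a\chi-2\nabla a\cdot\nabla\tilde\chi-\tilde\chi\,\Delta a .
\]
The error terms are derivatives of $a$ multiplied by periodic functions with mean zero, so they can be treated in the same way. Starting from $a=h^q$, $\chi=V$ and making $n+1$ steps, we obtain $Y=h^q\tilde V+Y_1$ such that
\[
-\Delta Y=h^qV+r,\qquad|r|\le C\langle x\rangle^{-n-1},\qquad|Y_1|+|\nabla Y_1|\le Ch^q\langle x\rangle^{-1}.
\]
Since $G|r|\le Ch$, Lemma \ref{Len} gives $Gr/h\in X$. Hence $w=(Y-Gr)/h$ is bounded for every $q>1$. Furthermore,
\[
\nabla(Y/h)=h^{q-1}\big(\nabla\tilde V+O(\langle x\rangle^{-1})\big).
\]
If $(2q-1)(n-2)>n$, then $G(h^{2q-1})\le Ch$, and so $w\in X$. Conversely, if $w\in X$, then letting $x\to\infty$ in $G(h|\nabla(Y/h)|^2)\le Ch$ gives $\int h|\nabla(Y/h)|^2dx<\infty$. As $\nabla\tilde V\not\equiv0$ is periodic, this forces $\int h^{2q-1}dx<\infty$. Thus
\begin{equation}\label{crit}
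w\in X\iff q>\frac{n-1}{n-2}.
\end{equation}
In this range Theorem \ref{T1} gives a solution $u_\lambda$ with some $\lambda>0$. It is smooth, and $\lambda^{1/(q-1)}u_\lambda$ solves \eqref{per}.

Now let \eqref{per} have a positive solution. Put $y=u^{1-q}$ and $q'=\frac q{q-1}$. Inequality \eqref{ineq} is equivalent to
\begin{equation}\label{yineq}
\Delta y\ge q'\frac{|\nabla y|^2}y+(q-1)\big(fy^{q'}-\lambda V\big),
\end{equation}
and \eqref{per} is the case $f=0$, $\lambda=1$. Let $\kappa\in2\pi\mathbb Z^n$ be a frequency at which the Fourier coefficient of $V$ is nonzero. Set
\[
y_\pm(x)=\int_{[0,1]^n}y(x+s)(1\pm\cos\kappa\cdot s)\,ds,\qquad
V_0(x)=\int_{[0,1]^n}V(x+s)\cos\kappa\cdot s\,ds .
\]
Then $V_0\not\equiv0$ is periodic with mean zero. By convexity, $y_\pm$ satisfy \eqref{yineq} with $f=0$ and with $\pm V_0$ in place of $\lambda V$.

Put $\tilde y_\pm=\varepsilon y_\pm+\frac12h^{1-q}$. For small $\varepsilon>0$ we have $\tilde y_\pm^{\,q'}\le\frac12h^{-q}$ on the support of $f$. Since $|\nabla y|^2/y$ is subadditive, $\tilde y_\pm$ satisfy \eqref{yineq} with our $f$ and with $\pm\varepsilon V_0$ in place of $\lambda V$. Theorem \ref{T2} and \eqref{crit}, applied to $V_0$, give $q>\frac{n-1}{n-2}$.

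\medskip\noindent\textbf{Example 3.} Let $\Omega=(0,1)$, $\LL=d^2/dx^2$, $f=1$, so that $h=\frac12x(1-x)$. Let $q\ne0$ and
\[
V=\zeta(x)\,x^{-\beta}\sin(x^{-\alpha}),\qquad\alpha>0,
\]
where $\zeta$ is smooth, equals $1$ near $0$ and vanishes near $1$. Repeated integration by parts produces a function $Y$ that vanishes near $1$ and satisfies $-Y''=h^qV+r$ with $r$ bounded. As $x\to0$,
\[
\frac Yh=c_1x^{q-\beta+2\alpha+1}\big(\sin x^{-\alpha}+o(1)\big),\qquad
\Big(\frac Yh\Big)'=c_2x^{q-\beta+\alpha}\big(\cos x^{-\alpha}+o(1)\big),
\]
where $c_1,c_2\ne0$. The solutions of $-(hw)''=h^qV$ are given by $hw=Y-Gr+\ell$ with $\ell$ affine. A bounded $w$ exists exactly when $\beta\le q+2\alpha+1$, and then $\ell=0$.

For $F\ge0$, the bound $GF\le Ch$ is equivalent to $\int_0^1F\,dx<\infty$. Hence the conditions of Theorem \ref{T1} hold if and only if
\[
\beta<q+\alpha+1 .
\]
The condition $G(h^q|V|)\le Ch$ requires $\beta<q+1$. So the true threshold lies halfway between the one given by $|V|$ and the one given by the boundedness of $w$. For $q=1$ and $\beta=2\alpha+1$ it becomes $\alpha<1$, in agreement with the transition observed for a similar potential in \cite[Example 1]{GV}.

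\begin{thebibliography}{99}

\bibitem{AB} T. Aubin, S. Bismuth, \emph{Courbure scalaire prescrite sur les vari\'et\'es riemanniennes compactes dans le cas n\'egatif}, J. Funct. Anal. \textbf{143} (1997), 529--541.

\bibitem{BP} P. Baras, M. Pierre, \emph{Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 185--212.

\bibitem{BC} H. Brezis, X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) \textbf{1-B} (1998), 223--262.

\bibitem{CL} W. Chen, C. Li, \emph{Gaussian curvature in the negative case}, Proc. Amer. Math. Soc. \textbf{131} (2003), 741--744.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 207--218.

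\bibitem{DM} J. Dilts, D. Maxwell, \emph{Yamabe classification and prescribed scalar curvature in the asymptotically Euclidean setting}, Comm. Anal. Geom. \textbf{26} (2018), 1127--1168.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, \emph{On a variational formula for the principal eigenvalue for operators with maximum principle}, Proc. Nat. Acad. Sci. USA \textbf{72} (1975), 780--783.

\bibitem{FNV} M. Frazier, F. Nazarov, I. Verbitsky, \emph{Global estimates for kernels of Neumann series and Green's functions}, J. London Math. Soc. \textbf{90} (2014), 903--918.

\bibitem{GL} R. G\'omez-Re\~nasco, J. L\'opez-G\'omez, \emph{The uniqueness of the stable positive solution for a class of superlinear indefinite reaction diffusion equations}, Differential Integral Equations \textbf{14} (2001), 751--768.

\bibitem{GSV} A. Grigor'yan, Y. Sun, I. Verbitsky, \emph{Superlinear elliptic inequalities on manifolds}, J. Funct. Anal. \textbf{278} (2020), 108444.

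\bibitem{GV} A. Grigor'yan, I. Verbitsky, \emph{Pointwise estimates of solutions to semilinear elliptic equations and inequalities}, J. Anal. Math. \textbf{137} (2019), 559--601.

\bibitem{GV2} A. Grigor'yan, I. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{20} (2020), 721--750.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang, Y. Sun, \emph{Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs}, arXiv:2604.24932.

\bibitem{I} Ya. Sh. Il'yasov, \emph{Bifurcation calculus by the extended functional method}, Funct. Anal. Appl. \textbf{41} (2007), 18--30.

\bibitem{JMV} B. Jaye, V. Maz'ya, I. Verbitsky, \emph{Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type}, J. Anal. Math. \textbf{118} (2012), 577--621.

\bibitem{KV} N. Kalton, I. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3441--3497.

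\bibitem{KW1} J. Kazdan, F. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{KW2} J. Kazdan, F. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. \textbf{10} (1975), 113--134.

\bibitem{MV} V. Maz'ya, I. Verbitsky, \emph{The Schr\"odinger operator on the energy space: boundedness and compactness criteria}, Acta Math. \textbf{188} (2002), 263--302.

\bibitem{O} T. Ouyang, \emph{On the positive solutions of semilinear equations $\Delta u+\lambda u+hu^p=0$ on compact manifolds, II}, Indiana Univ. Math. J. \textbf{40} (1991), 1083--1141.

\bibitem{QS} Y. Qin, Y. Sun, \emph{Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds}, arXiv:2610.22803.

\bibitem{R} A. Rauzy, \emph{Courbures scalaires des vari\'et\'es d'invariant conforme n\'egatif}, Trans. Amer. Math. Soc. \textbf{347} (1995), 4729--4745.

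\bibitem{T} R. Tevzadze, \emph{Solvability of backward stochastic differential equations with quadratic growth}, Stochastic Process. Appl. \textbf{118} (2008), 503--515.

\end{thebibliography}
\end{document}
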